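\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hv}{\widehat v}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\title{Multilevel ensemble Kalman filtering\\ without the logarithmic penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multilevel ensemble Kalman filter (MLEnKF) of Hoel, Law and Tempone is
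shown to obey the error bound of ordinary multilevel Monte Carlo, for every
number of levels and all ensemble sizes, with no differentiability
assumption. This removes the factor $|\log\eps|^n$ from the error after $n$
observations, as those authors conjectured, and saves a further logarithm in
the critical cost regime. The bound cannot be made uniform in $n$: for an
Ornstein--Uhlenbeck signal the expected error grows doubly exponentially.
If the gain is projected onto a suitable compact set, a time-uniform bound
does hold under contraction and stability conditions.

\bigskip
\noindent\textbf{Key words}: ensemble Kalman filter, multilevel Monte Carlo,
chaining, filter divergence, time-uniform estimates.

\noindent\textbf{AMS subject classification}: 65C30, 65C35, 65Y20.
\end{abstract}

\section{Introduction}

A filter updates an estimate of a hidden state each time a noisy observation
arrives. The ensemble Kalman filter (EnKF) \cite{Ev,BLE} does so by moving a
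cloud of simulated states with a gain matrix built from their sample
covariance. As the cloud grows it converges at the Monte Carlo rate to a
mean-field limit, which is the exact filter for linear Gaussian models
\cite{MCB,LMT}. For linear models, error bounds that are uniform in time are
also available \cite{DH,DNR,CSW}.

When the dynamics must be discretized, multilevel Monte Carlo (MLMC)
\cite{He,Gi,CGST} lowers the cost by placing most samples on coarse grids.
Let $\beta$ be the decay rate of the variance of level differences and $\gamma$
the growth rate of their cost. With independent samples, accuracy $\eps$ costs
$\cO(\eps^{-2})$ if $\beta>\gamma$ and $\cO(\eps^{-2}|\log\eps|^2)$ if
$\beta=\gamma$. In the MLEnKF of Hoel, Law and Tempone \cite{HLT} all levels
share one random gain, so the samples are dependent. Their Theorem~3.2 bounds
the error at time $n$ by $\cO(|\log\eps|^n\eps)$, and the resulting costs of
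accuracy $\eps$ in the two regimes are
\[
\cO(\eps^{-2}|\log\eps|^{2n})\qquad\text{and}\qquad
\cO(\eps^{-2}|\log\eps|^{2n+3}).
\]
On numerical evidence they suggested that the factor $|\log\eps|^n$ can be
removed, and that the bound may extend to an infinite time horizon.

The factor has persisted in the extensions to spatio-temporal models
\cite{CHLNT} and to other ensemble Kalman methods \cite{BIS}. Bouillon and
Samaey \cite{BS} recently described it as a standing obstacle. By oversampling
coarse levels they obtain cost $\cO(\eps^{-2-\delta})$, $\delta>0$, for a
related McKean--Vlasov scheme in which no level is influenced by finer ones.
Other work avoids the shared gain. Averaging independent coupled EnKFs gives
cost $\cO(\eps^{-2}|\log\eps|^3)$ for solvers of strong order one, under
additional smoothness \cite{HST1}. The multi-index version \cite{HST2} reaches
$\cO(\eps^{-2})$, with decay rates for mixed differences of EnKF estimators
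taken as a hypothesis. For multilevel filters that use no Kalman gain, see
\cite{JKLZ,ZJ,BDJ}.

This work answers both questions of \cite{HLT}. The unmodified MLEnKF has
exactly the complexity bounds of MLMC (Theorem~\ref{thm:main}). Its $L^p$ error
is not bounded in time, even in the first example of \cite{HLT}
(Theorem~\ref{thm:div}). For stable models, projecting the gain restores a
time-uniform bound at the same cost per step (Theorem~\ref{thm:unif}). The
proofs of the upper bounds treat the gains as a parameter and estimate the
sampling error uniformly in that parameter. This way of handling an estimated
parameter, with the chaining and peeling arguments it needs, is classical in
empirical process theory \cite{VW}. Parametric MLMC goes back to \cite{He},
and freezing the interaction also underlies the iterative algorithm of
\cite{STT}.

Section~\ref{sec:kalman} defines the filters. Section~\ref{sec:theory} proves
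the two upper bounds. Section~\ref{sec:examples} contains the divergence result
and verifies the stability conditions for linear and nonlinear models.
Section~\ref{sec:conclusion} lists what remains open.

\section{Kalman filtering}\label{sec:kalman}

We recall the model and the algorithm of \cite{HLT}, and then express both the
algorithm and its limit through one family of trajectories.

\subsection{General set-up}

The signal is $u_n=\Psi(u_{n-1},w_n)\in\R^d$, where the $w_n$ are i.i.d.\ and
independent of $u_0$. Typically $\Psi$ is the time-one map of a stochastic
differential equation (SDE) and $w_n$ is a piece of Brownian path. The
observation $y_n\in\R^m$ equals $Hu_n$ plus independent $N(0,\Gamma)$ noise,
with $\Gamma$ positive definite. The data $(y_n)$ are regarded as fixed.
We write $|\cdot|$ for the Euclidean and induced matrix norms, and
$\|X\|_q=(\E|X|^q)^{1/q}$.

The map $\Psi^\infty:=\Psi$ is approximated by solvers $\Psi^0,\Psi^1,\dots$
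driven by the same noise, which is usually omitted from the notation.

\begin{assumption}\label{ass:lip}
For each $q\ge2$ there is $c_q<\infty$ such that, for $0\le\ell\le\infty$ and
$x,x'\in\R^d$,
\[
\|\Psi^\ell(x)-\Psi^\ell(x')\|_q\le c_q|x-x'|,\qquad
\|\Psi^\ell(0)\|_q+\|u_0\|_q\le c_q .
\]
\end{assumption}

By Kolmogorov's criterion we may, and do, take each $\Psi^\ell$ to be
continuous in $x$.

\subsection{Multilevel EnKF}

For a symmetric matrix $C$, let $C^+$ be obtained by replacing its negative
eigenvalues by zero, and put
\[
G(C)=CH^T(HC^+H^T+\Gamma)^{-1}.
\]
Let $\omega=(u_0,(w_n,\eta_n)_{n\ge1})$ have independent components, with
$\eta_n\sim N(0,\Gamma)$. Choose integers $L\ge0$ and $M_0,\dots,M_L\ge1$, and
independent copies $\omega_{\ell,i}$ of $\omega$ for $0\le\ell\le L$,
$1\le i\le M_\ell$. Each copy supplies the initial value and the noise of a
fine and a coarse particle. Level $0$ has no coarse particles, and terms that
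refer to them, or to level $-1$, are omitted throughout. The prediction is
\[
v^{\ell,f}_{n,i}=\Psi^\ell(\hv^{\ell,f}_{n-1,i},w^\ell_{n,i}),\qquad
v^{\ell,c}_{n,i}=\Psi^{\ell-1}(\hv^{\ell,c}_{n-1,i},w^\ell_{n,i}).
\]
The sample covariance with normalization $1/M$ can be written
\begin{equation}\label{eq:cov}
\Cov_M[v]=\frac1{2M^2}\sum_{i,j=1}^M(v_i-v_j)(v_i-v_j)^T .
\end{equation}
The multilevel covariance and gain are
\begin{equation}\label{eq:gain}
C_n^\ML=\sum_{\ell=0}^L\big(\Cov_{M_\ell}[v_n^{\ell,f}]
-\Cov_{M_\ell}[v_n^{\ell,c}]\big),\qquad K_n^\ML=G(C_n^\ML),
\end{equation}
and the update is
\[
\hv^{\ell,*}_{n,i}=(I-K_n^\ML H)v^{\ell,*}_{n,i}
+K_n^\ML(y_n+\eta^\ell_{n,i}),\qquad *\in\{f,c\}.
\]
For an observable $\varphi:\R^d\to\R$ the output is
\[
\mu_n^\ML(\varphi)=\sum_{\ell=0}^L\frac1{M_\ell}\sum_{i=1}^{M_\ell}
\big(\varphi(\hv^{\ell,f}_{n,i})-\varphi(\hv^{\ell,c}_{n,i})\big).
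\]

\subsection{Nonlinear Kalman filtering with prescribed gains}

For any sequence $k=(k_1,k_2,\dots)$ of $d\times m$ matrices and
$0\le\ell\le\infty$, define functions of $\omega$ by $\hv_0^\ell(k)=u_0$ and
\begin{equation}\label{eq:frozen}
v_n^\ell(k)=\Psi^\ell(\hv^\ell_{n-1}(k),w_n),\qquad
\hv_n^\ell(k)=(I-k_nH)v_n^\ell(k)+k_n(y_n+\eta_n).
\end{equation}
Put $C_n(k)=\Cov[v_n^\infty(k)]$. This is a deterministic function of
$k_1,\dots,k_{n-1}$, so the equations $K_n=G(C_n(K))$ define a sequence $K$
recursively. These are the mean-field gains, and the law $\mu_n$ of
$\hv_n^\infty(K)$ is the mean-field EnKF distribution. By induction on $n$,
the MLEnKF particles are the same functions evaluated at the random sequence
$K^\ML$:
\begin{equation}\label{eq:subst}
v^{\ell,f}_{n,i}=v_n^\ell(K^\ML,\omega_{\ell,i}),\qquad
v^{\ell,c}_{n,i}=v_n^{\ell-1}(K^\ML,\omega_{\ell,i}),
\end{equation}
and likewise for $\hv$. The letter $z$ will stand for either $v$ or $\hv$.

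\section{Theoretical Results}\label{sec:theory}

We first state the rate conditions. Constants $c$ and exponents $\kappa\ge1$
may change from line to line, but never depend on $L$ or on the $M_\ell$.

\begin{assumption}\label{ass:rates}
The solver $\Psi^\ell$ uses $N_\ell$ steps, where
$1<\widehat N\le N_\ell/N_{\ell-1}\le\widehat N'$. There are
$\beta,\gamma>0$, $\alpha\ge\min(\beta,\gamma)/2$ and $\nu\ge1$ such that the
following hold, with $h_\ell:=N_\ell^{-\beta/2}$.
\begin{itemize}
\item[(i)] Let $\mathcal F$ be the class of $\varphi$ such that
$|\E\varphi(z_n^\ell(K))-\E\varphi(z_n^\infty(K))|\le
c_{n,\varphi}N_\ell^{-\alpha}$ for all $n$, $\ell$ and $z\in\{v,\hv\}$.
It contains the monomials of degree at most two.
\item[(ii)] $\|\Psi^\ell(x)-\Psi^{\ell-1}(x)\|_q\le c_q(1+|x|^\nu)h_\ell$
for $q\ge2$, $\ell\ge1$ and $x\in\R^d$.
\item[(iii)] One evaluation of $\Psi^\ell$ costs at most $cN_\ell^\gamma$.
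\end{itemize}
\end{assumption}

\begin{remark}
These are the hypotheses of \cite{HLT} in the form in which they are used
there. Condition (i) is the consequence drawn there from the weak error
assumption, and (ii) is the strong rate with the dependence on the initial
point made explicit. For an SDE with globally Lipschitz coefficients,
Euler--Maruyama has $\beta=\gamma=1$, and strong convergence alone gives (i)
with $\alpha=1/2$ for all observables in the next definition. With smooth
coefficients the Milstein scheme has $\alpha=1$ and $\beta=2$.
\end{remark}

\begin{definition}\label{def:lip}
A real function $f$ on a Euclidean space is \emph{polynomially Lipschitz} if
$|f(x)-f(x')|\le c_f|x-x'|(1+|x|^s+|x'|^s)$ for some $c_f<\infty$, some
$s\ge1$ and all $x,x'$.
\end{definition}

The statistical error of ordinary MLMC is of order
\[
\sigma:=\Big(\sum_{\ell=0}^L\frac{N_\ell^{-\beta}}{M_\ell}\Big)^{1/2}.
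\]
Note that $\sigma\le c$. The main theorem says that the interaction between
levels costs only a constant factor.

\begin{theorem}[MLEnKF accuracy vs.\ cost]\label{thm:main}
Let Assumptions~\ref{ass:lip} and~\ref{ass:rates} hold, let
$\varphi\in\mathcal F$ be polynomially Lipschitz, and let $n\ge1$, $p\ge2$.
There is $c<\infty$ such that for all $L\ge0$ and $M_0,\dots,M_L\ge1$,
\begin{equation}\label{eq:main}
\|\mu_n^\ML(\varphi)-\mu_n(\varphi)\|_p+\|K_n^\ML-K_n\|_p
\le c\,(N_L^{-\alpha}+\sigma).
\end{equation}
In particular, given $0<\eps<1/2$, take the least $L$ with
$N_L^{-\alpha}\le\eps$, and
\begin{equation}\label{eq:M}
M_\ell=\big\lceil\eps^{-2}S_LN_\ell^{-(\beta+\gamma)/2}\big\rceil,\qquad
S_L=\sum_{j=0}^LN_j^{(\gamma-\beta)/2}.
\end{equation}
Then the error is at most $c\eps$, and the cost per observation satisfies
\begin{equation}\label{eq:cost}
\mathrm{Cost}\le c\begin{cases}
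\eps^{-2},&\beta>\gamma,\\
\eps^{-2}|\log\eps|^2,&\beta=\gamma,\\
\eps^{-2-(\gamma-\beta)/\alpha},&\beta<\gamma.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The sizes \eqref{eq:M} are those of \cite{Gi,CGST}. The sizes chosen in
\cite{HLT} satisfy $\sigma\le\sum_\ell h_\ell M_\ell^{-1/2}\le cN_L^{-\alpha}$,
so \eqref{eq:main} removes the factor $|\log\eps|^n$ for them too. The order of
\eqref{eq:main} cannot be improved in general. Indeed, for $H=0$ the algorithm
is ordinary MLMC, whose root mean square error has this order whenever the
rates $\alpha$ and $\beta$ are attained.
\end{remark}

In \cite{HLT} each particle is compared with a mean-field copy and the
distances are summed over the levels, which loses a factor $L$ at each
observation. For deterministic gains, however, the expectations telescope over
the levels. Only a centered random field indexed by the gains remains. We show
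that its increments at distance $r$ are of order $\sqrt{\sigma r}$, which
allows us to evaluate it at $K^\ML$. The first lemma is taken from \cite{HLT}.

\begin{lemma}[Continuity of the gain]\label{lem:gain}
If $C\ge0$ and $C'$ is symmetric, then
$|G(C')-G(C)|\le c(1+|C|)|C'-C|$, where $c$ depends only on $H$ and $\Gamma$.
\end{lemma}

\begin{proof}
No eigenvalue of $C'$ lies below $-|C'-C|$, so $|(C')^+-C|\le2|C'-C|$. With
$S'=H(C')^+H^T+\Gamma$, the resolvent identity gives
\[
G(C')-G(C)=\big[(C'-C)-G(C)H((C')^+-C)\big]H^T(S')^{-1}.
\]
Now use $|(S')^{-1}|\le|\Gamma^{-1}|$ and $|G(C)|\le|C||H||\Gamma^{-1}|$.
\end{proof}

The next observation is the reason that no condition on the ensemble sizes is
needed.

\begin{lemma}[Summation over levels]\label{lem:levels}
$\sum_{\ell=0}^Lh_\ell/M_\ell\le c\sigma$, where $c$ depends only on
$\widehat N$ and $\beta$.
\end{lemma}

\begin{proof}
The terms with $h_\ell\ge\sigma$ sum to at most
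$\sigma^{-1}\sum_\ell h_\ell^2/M_\ell=\sigma$. Since $M_\ell\ge1$ and $h_\ell$
decreases geometrically, the others sum to at most
$\sigma/(1-\widehat N^{-\beta/2})$.
\end{proof}

Means and covariances can be treated together. Fix $n$, $z$ and a polynomially
Lipschitz $f:\R^{2d}\to\R$, and set
\begin{align*}
F^\ell_{ij}(k)&=f\big(z_n^\ell(k,\omega_{\ell,i}),z_n^\ell(k,\omega_{\ell,j})\big)
-f\big(z_n^{\ell-1}(k,\omega_{\ell,i}),z_n^{\ell-1}(k,\omega_{\ell,j})\big),\\
T(k)&=\sum_{\ell=0}^L\frac1{M_\ell^2}\sum_{i,j=1}^{M_\ell}F^\ell_{ij}(k),
\qquad Z(k)=T(k)-\E T(k),\\
\tau^\ell(k)&=\E f\big(z_n^\ell(k,\omega),z_n^\ell(k,\omega')\big),
\end{align*}
where $\omega'$ is an independent copy of $\omega$. These expectations are
taken at deterministic $k$; a random argument is only substituted afterwards.
By \eqref{eq:cov} and \eqref{eq:subst}, two choices are relevant.
\begin{itemize}
\item[(a)] If $z=\hv$ and $f(x,x')=\varphi(x)$, then
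$T(K^\ML)=\mu_n^\ML(\varphi)$ and $\tau^\infty(K)=\mu_n(\varphi)$.
\item[(b)] If $z=v$ and $f$ is an entry of $\frac12(x-x')(x-x')^T$, then
$T(K^\ML)$ and $\tau^\infty(k)$ are the corresponding entries of $C_n^\ML$ and
$C_n(k)$.
\end{itemize}

\begin{lemma}[Multilevel fluctuations at prescribed gains]\label{lem:fluct}
Let $B$ be a set of gain sequences with a metric $\dd$. Suppose that for every
$q\ge2$ there is $A_q\ge1$ such that, for $k,k'\in B$,
\begin{equation}\label{eq:adm}
\begin{gathered}
\|z_n^\ell(k)\|_q\le A_q,\qquad
\|z_n^\ell(k)-z_n^\ell(k')\|_q\le A_q\dd(k,k')\qquad(0\le\ell\le\infty),\\
\|z_n^\ell(k)-z_n^{\ell-1}(k)\|_q\le A_qh_\ell\qquad(1\le\ell<\infty).
\end{gathered}
\end{equation}
Let $s$ be the exponent of $f$ and $a_q=c\sqrt q\,A_{q(s+1)}^{s+1}$, with a
suitable $c$ depending only on $f,N_0,\widehat N,\beta$. Then, for $k,k'\in B$
and $0\le\ell\le\infty$,
\begin{align}
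|\E T(k)-\tau^L(k)|&\le a_2\sigma,&
|\tau^\ell(k)-\tau^\ell(k')|&\le a_2\dd(k,k'),\label{eq:mean}\\
\|Z(k)\|_q&\le a_q\sigma,&
\|Z(k)-Z(k')\|_q&\le a_q\sqrt{\sigma\,\dd(k,k')}.\label{eq:incr}
\end{align}
\end{lemma}

\begin{proof}
Write $A=A_{q(s+1)}$. For random vectors $X,X'$ of $L^{q(s+1)}$ norm at most
$2A$, H\"older's inequality gives
$\|f(X)-f(X')\|_q\le cA^s\|X-X'\|_{q(s+1)}$ and $\|f(X)\|_q\le cA^{s+1}$.
This proves the second bound in \eqref{eq:mean}. It also gives, for all $i,j$
and $\ell\ge0$,
\begin{equation}\label{eq:F}
\|F_{ij}^\ell(k)\|_q\le cA^{s+1}h_\ell,\qquad
\|F_{ij}^\ell(k)-F_{ij}^\ell(k')\|_q\le cA^{s+1}\min\{h_\ell,\dd(k,k')\}.
\end{equation}
The minimum arises from pairing the four terms either at equal gains or at
equal levels. For $i\ne j$ we have $\E F^\ell_{ij}=\tau^\ell-\tau^{\ell-1}$,
and therefore
\[
\E T-\tau^L=\sum_{\ell=0}^L\frac1{M_\ell}
\big(\E F^\ell_{11}-(\tau^\ell-\tau^{\ell-1})\big).
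\]
Each bracket is bounded by $cA^{s+1}h_\ell$, so Lemma~\ref{lem:levels} gives
the first bound in \eqref{eq:mean}.

Real martingale differences satisfy
$\|\sum_aX_a\|_q^2\le(q-1)\sum_a\|X_a\|_q^2$ for $q\ge2$ \cite{Rio}. Let $U$
be a function of finitely many independent variables, and let $U^{(a)}$ be its
value when the $a$th variable is replaced by an independent copy. The $a$th
increment of the Doob martingale of $U$ is a conditional expectation of
$U-U^{(a)}$. Hence
\[
\|U-\E U\|_q^2\le(q-1)\sum_a\|U-U^{(a)}\|_q^2 .
\]
Apply this to $U=T(k)$ and to $U=T(k)-T(k')$. Replacing $\omega_{\ell,i}$
changes at most $2M_\ell$ summands, each of weight $M_\ell^{-2}$. Thus
\eqref{eq:F} yields $\|Z(k)\|_q^2\le cqA^{2s+2}\sigma^2$ and
\[
\|Z(k)-Z(k')\|_q^2\le cqA^{2s+2}\sum_{\ell=0}^L
\frac{\min\{h_\ell,\dd(k,k')\}^2}{M_\ell}
\le cqA^{2s+2}\,\dd(k,k')\sum_{\ell=0}^L\frac{h_\ell}{M_\ell}.
\]
Another use of Lemma~\ref{lem:levels} proves \eqref{eq:incr}.
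\end{proof}

We need the following form of the standard chaining bound.

\begin{lemma}[Chaining]\label{lem:chain}
Let $Z$ have continuous paths on $(B,\dd)$ and satisfy \eqref{eq:incr}. Let
$B_0=\{K\},B_1,B_2,\dots$ be finite subsets of $B$ such that every point of $B$
is within $2^{-i}r$ of $B_i$. Then for any $q_i\ge p\ge2$,
\[
\Big\|\sup_B|Z|\Big\|_p\le a_p\sigma
+\sqrt{2\sigma r}\sum_{i\ge1}2^{-i/2}(\#B_i)^{1/q_i}a_{q_i}.
\]
\end{lemma}

\begin{proof}
Link each point of $B_i$ to a nearest point of $B_{i-1}$, and let $Y_i$ be the
largest absolute increment of $Z$ along these links. Bounding a maximum of
$q_i$th powers by their sum gives
$\|Y_i\|_p\le(\#B_i)^{1/q_i}a_{q_i}(2^{1-i}\sigma r)^{1/2}$. Following the
links gives $|Z|\le|Z(K)|+\sum_iY_i$ on the dense set $\bigcup_iB_i$, and by
continuity on $B$.
\end{proof}

To verify \eqref{eq:adm} we use three identities that follow from
\eqref{eq:frozen}. In the last two, all terms have the same gains $k$:
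\begin{align}
\hv_j^\ell(k)-\hv_j^\ell(k')&=(I-k_jH)\big(v_j^\ell(k)-v_j^\ell(k')\big)
+(k_j-k_j')\big(y_j+\eta_j-Hv_j^\ell(k')\big),\label{eq:R1}\\
v_j^\ell-v_j^{\ell-1}&=\big(\Psi^\ell(\hv^\ell_{j-1})-\Psi^\ell(\hv^{\ell-1}_{j-1})\big)
+(\Psi^\ell-\Psi^{\ell-1})(\hv^{\ell-1}_{j-1}),\label{eq:R2}\\
\hv_j^\ell-\hv_j^{\ell-1}&=(I-k_jH)(v_j^\ell-v_j^{\ell-1}).\label{eq:R3}
\end{align}

\begin{lemma}[Error bound valid for all gains at once]\label{lem:all}
Let Assumptions~\ref{ass:lip} and~\ref{ass:rates} hold. Put $n'=n-1$ if $z=v$
and $n'=n$ if $z=\hv$, and let $\dd(k,k')=\max_{j\le n'}|k_j-k_j'|$. There are
$\kappa$ and a random variable $\Xi$, with $\|\Xi\|_p\le c(n,p,f)$ for every
$p\ge2$, such that almost surely
\[
|T(k)-\tau^L(K)|\le\Xi\,\big(\sigma+\dd(k,K)\big)\big(1+\dd(k,K)\big)^\kappa
\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
The field $T$ is a continuous function of $(k_1,\dots,k_{n'})$, which ranges
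over a normed space of dimension $n'dm$ (a single point if $n'=0$). Let $B(r)$
be the closed ball of radius $r$ about $K$ in this space. For deterministic
gains, $w_j$ is independent of all trajectories at time $j-1$. By
conditioning, Assumptions~\ref{ass:lip} and~\ref{ass:rates}(ii) therefore
apply at these random points. For $k,k'\in B(r)$ and $j\le n'$, equations
\eqref{eq:frozen} and \eqref{eq:R1}--\eqref{eq:R3} give
\begin{align*}
\|\hv_j^\ell\|_q&\le c(1+r)\big(1+\|\hv_{j-1}^\ell\|_q\big),\\
\|\hv_j^\ell(k)-\hv_j^\ell(k')\|_q
&\le c(1+r)\|\hv_{j-1}^\ell(k)-\hv_{j-1}^\ell(k')\|_q
+c\big(1+\|\hv^\ell_{j-1}(k')\|_q\big)\dd(k,k'),\\
\|\hv_j^\ell-\hv_j^{\ell-1}\|_q
&\le c(1+r)\Big(\|\hv_{j-1}^\ell-\hv_{j-1}^{\ell-1}\|_q
+\big(1+\|\hv_{j-1}^{\ell-1}\|_{q\nu}^\nu\big)h_\ell\Big).
\end{align*}
Both differences vanish at $j=0$. Iterating, and adding one prediction step if
$z=v$, proves \eqref{eq:adm} on $B(r)$ with $A_q=c(n,q)(1+r)^\kappa$, where
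$\kappa$ does not depend on $q$.

By comparison of volumes, $B(r)$ has a $2^{-i}r$-net with at most
$(1+2^{i+1})^{n'dm}$ points. Take $q_i=\max\{p,4n'dm\}$ in
Lemma~\ref{lem:chain}. Then $(\#B_i)^{1/q_i}\le\sqrt2\,2^{i/4}$, and so
\[
\Big\|\sup_{B(r)}|Z|\Big\|_p\le c(1+r)^\kappa\sqrt{\sigma r}
\qquad(r\ge\sigma).
\]
With this $\kappa$ and $r_i=2^i\sigma$, define
\[
\Xi'=\sum_{i\ge0}\frac{\sup_{B(r_i)}|Z|}{r_i(1+r_i)^\kappa},
\qquad\text{so that}\qquad\|\Xi'\|_p\le c\sum_{i\ge0}2^{-i/2}.
\]
Given $k$, the least $i$ with $k\in B(r_i)$ satisfies
$r_i\le\sigma+2\dd(k,K)$. As $\sigma\le c$, it follows that
$|Z(k)|\le c\,\Xi'(\sigma+\dd(k,K))(1+\dd(k,K))^\kappa$. By \eqref{eq:mean},
$|\E T(k)-\tau^L(K)|$ obeys the same bound without the factor $\Xi'$. Take
$\Xi=c(1+\Xi')$.
\end{proof}

Since the exceptional null set does not depend on $k$, we may substitute
$k=K^\ML$, however it depends on the samples.

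\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=N_L^{-\alpha}+\sigma\le c$ and
$e_n=\max_{j\le n}|K_j^\ML-K_j|$, with $e_0=0$. We show by induction that
$\|e_n\|_q\le c(n,q)\delta$ for all $q\ge2$. Suppose that this holds at time
$n'$. Lemma~\ref{lem:all} and H\"older's inequality give
\[
\|T(K^\ML)-\tau^L(K)\|_q\le
\|\Xi\|_{3q}\,\|\sigma+e_{n'}\|_{3q}\,\|1+e_{n'}\|_{3q\kappa}^\kappa\le c\delta.
\]
In both cases (a) and (b), Assumption~\ref{ass:rates}(i) gives
$|\tau^L(K)-\tau^\infty(K)|\le cN_L^{-\alpha}$. Hence
\begin{equation}\label{eq:step}
\|T(K^\ML)-\tau^\infty(K)\|_q\le c\delta .
\end{equation}
In case (b), where $n'=n-1$, this says that $\|C_n^\ML-C_n(K)\|_q\le c\delta$.
Lemma~\ref{lem:gain} then gives $\|K_n^\ML-K_n\|_q\le c\delta$, which completes
the induction. Case (a) of \eqref{eq:step} now gives \eqref{eq:main}.

For the sizes \eqref{eq:M} we have $\sigma\le\eps$. Forming the gain and
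updating the particles costs $\cO(\sum_\ell M_\ell)$, so the cost per
observation is at most a constant times
\[
\sum_{\ell=0}^LM_\ell N_\ell^\gamma\le\eps^{-2}S_L^2+\sum_{\ell=0}^LN_\ell^\gamma
\le\eps^{-2}S_L^2+c\,\eps^{-\gamma/\alpha}.
\]
In the three regimes $S_L^2$ is of order $1$, $|\log\eps|^2$ and
$\eps^{-(\gamma-\beta)/\alpha}$. The last term is also bounded by
\eqref{eq:cost}, because $2\alpha\ge\min(\beta,\gamma)$.
\end{proof}

The constant in \eqref{eq:main} depends on $n$, and Theorem~\ref{thm:div} will
show that it must. For long horizons we therefore change one line of the
algorithm. Let $\cK\subset\R^{d\times m}$ be compact and convex, and let $\Pi$
be the projection onto $\cK$ in the Frobenius norm. The \emph{projected MLEnKF}
uses $K_n^\ML=\Pi G(C_n^\ML)$ in \eqref{eq:gain}. The identities
\eqref{eq:subst} remain valid.

\begin{assumption}\label{ass:stab}
All mean-field gains $K_n$ lie in $\cK$, and there are $0<\rho<1$,
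$\Lambda<\infty$ and $c_0\ge1$ such that the following hold.
\begin{itemize}
\item[(i)] For $0\le\ell\le\infty$, $g\in\cK$ and $x,x'\in\R^d$, almost surely
\[
|\Psi^\ell(x)-\Psi^\ell(x')|\le\Lambda|x-x'|,\qquad
|(I-gH)(\Psi^\ell(x)-\Psi^\ell(x'))|\le\rho|x-x'|.
\]
\item[(ii)] The bound in Assumption~\ref{ass:rates}(ii) also holds for
$\Psi^\ell-\Psi$, $\ell\ge0$, and $c_q$ grows at most polynomially in $q$.
\item[(iii)] For every sequence $k$ in $\cK$ and every $n$,
\[
|k_n-K_n|\le c_0\sum_{j=1}^n\rho^{n-j}r_j(k),\qquad
r_j(k):=|k_j-\Pi G(C_j(k))|.
\]
\end{itemize}
\end{assumption}

Condition (iii) concerns only the mean-field filter: it must forget errors
made in computing its gains. All three conditions are verified for classes of
models in Section~\ref{sec:examples}. Observations with Gaussian noise are
unbounded in time, so we measure the size of the recent data by
\[
D_n=\max_{1\le j\le n}\frac{1+|y_j|}{1+n-j},\qquad D_0=1.
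\]
Since $1+n-i\le(1+n-j)(1+j-i)$ for $i\le j\le n$,
\begin{equation}\label{eq:D}
1\le D_j\le(1+n-j)D_n\qquad(j\le n).
\end{equation}

\begin{theorem}[Time-uniform accuracy vs.\ cost]\label{thm:unif}
Let Assumptions~\ref{ass:lip}--\ref{ass:stab} hold, except possibly
\ref{ass:rates}(i), and let $\varphi$ be polynomially Lipschitz and $p\ge2$.
There are $c$ and $\kappa$ such that the projected MLEnKF satisfies
\[
\|\mu_n^\ML(\varphi)-\mu_n(\varphi)\|_p\le cD_n^\kappa\,(N_L^{-\beta/2}+\sigma)
\]
for all $n$, $L$ and $M_0,\dots,M_L$. The constants depend on the data only
through $\cK$, $\rho$ and $c_0$. With the parameters of
Theorem~\ref{thm:main} for $\alpha=\beta/2$, the error is at most
$cD_n^\kappa\eps$, and the cost per observation is \eqref{eq:cost} plus one
projection.
\end{theorem}

\begin{remark}\label{rem:data}
For bounded data $D_n$ is bounded. For random data and $q\ge2$,
$\E D_n^q\le\sum_{j\le n}(1+n-j)^{-2}\,\E(1+|y_j|)^q$. Suppose that the data
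are independent of the algorithm's noise, that each of their moments is
bounded in time, and that $\cK,\rho,c_0$ do not depend on them. Then the $L^p$
error over data and noise together is $\cO(\eps)$, uniformly in $n$.
\end{remark}

The dimension of the gain history now grows with $n$, and we compensate by
discounting old gains. For the rest of this section the hypotheses of
Theorem~\ref{thm:unif} are in force and constants do not depend on $n$. Fix
$\lambda\in(\sqrt\rho,1)$ and define, on $\cK^n$,
\[
\dd_n(k,k')=\max_{j\le n}\lambda^{2(n-j)}|k_j-k_j'|,\qquad
E_n(k)=\max_{j\le n}\lambda^{n-j}|k_j-K_j|.
\]
Because the two discount rates differ, the sets $\{E_n\le r\}$ have covering
numbers in $\dd_n/r$ that are bounded independently of $n$ and $r$.

\begin{lemma}[Error bound valid for all gain histories]\label{lem:hist}
Put $\delta=h_L+\sigma$. For each $n$, $z$ and $f$ there is a random variable
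$\Xi_n$, with $\|\Xi_n\|_p\le c(p,f)D_n^\kappa$ for every $p\ge2$, such that
almost surely
\[
|T(k)-\tau^\infty(k)|\le\Xi_n\,\delta^{1/4}(\delta+E_n(k))^{3/4}
\qquad\text{for all }k\in\cK^n.
\]
Moreover $|\tau^\infty(k)|\le cD_n^\kappa$ and
$|\tau^\infty(k)-\tau^\infty(K)|\le cD_n^\kappa E_n(k)$.
\end{lemma}

\begin{proof}
Add and subtract $\Psi^\ell(0)$ in \eqref{eq:frozen}.
Assumption~\ref{ass:stab}(i) and (ii) give
$\|\hv_j^\ell\|_q\le\rho\|\hv_{j-1}^\ell\|_q+cq^\kappa D_j$, and hence
$\|z_j^\ell\|_q\le cq^\kappa D_j$ by \eqref{eq:D}. Inserting this into
\eqref{eq:R1}--\eqref{eq:R3} gives
\begin{align*}
\|\hv_j^\ell(k)-\hv_j^\ell(k')\|_q
&\le\rho\|\hv_{j-1}^\ell(k)-\hv_{j-1}^\ell(k')\|_q+c(qD_j)^\kappa|k_j-k_j'|,\\
\|\hv_j^\ell-\hv_j^{\ell-1}\|_q
&\le\rho\|\hv_{j-1}^\ell-\hv_{j-1}^{\ell-1}\|_q+c(qD_j)^\kappa h_\ell .
\end{align*}
The second line also holds with $\infty$ in place of $\ell-1$. Iterate, using
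\eqref{eq:D} and $\sum_{t\ge0}(\rho/\lambda^2)^t(1+t)^\kappa<\infty$. This
proves \eqref{eq:adm} on $(\cK^n,\dd_n)$ with $A_q=c(qD_n)^\kappa$ for
$z=\hv$. One prediction step and $\dd_{n-1}\le\lambda^{-2}\dd_n$ give it for
$z=v$. Thus Lemma~\ref{lem:fluct} applies with $a_q\le c(qD_n)^\kappa$, and the
last two assertions follow since $\dd_n(k,K)\le E_n(k)$. We also obtain
$\|z_n^L-z_n^\infty\|_q\le c(qD_n)^\kappa h_L$, so by \eqref{eq:mean}
\begin{equation}\label{eq:bias}
|\E T(k)-\tau^\infty(k)|\le cD_n^\kappa\delta .
\end{equation}

Let $B(r)=\{k\in\cK^n:E_n(k)\le r\}$. All its points are within $r$ of $K$. For
$i\ge1$ we construct a $2^{-i}r$-net for $\dd_n$ coordinate by coordinate. If
$\lambda^{n-j}\le2^{-i}$, the single value $K_j$ suffices, because
$\lambda^{2(n-j)}|k_j-K_j|\le\lambda^{n-j}r$. At most $ci$ coordinates remain.
Each ranges over a subset of a ball of radius $r\lambda^{-(n-j)}$, and this
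subset contains a $2^{-i}r\lambda^{-(n-j)}$-net with at most
$(1+2^{i+1})^{dm}$ points. The product net has at most $e^{ci^2}$ points.
Lemma~\ref{lem:chain} with $q_i=pi^2$ gives, for $r\ge\sigma$,
\[
\Big\|\sup_{B(r)}|Z|\Big\|_p\le
c\sqrt{\sigma r}\sum_{i\ge1}2^{-i/2}(pi^2D_n)^\kappa
\le cD_n^\kappa\sqrt{\sigma r}.
\]
Consequently $\Xi_n'=\sigma^{-1}\sum_{i\ge0}2^{-3i/4}\sup_{B(2^i\sigma)}|Z|$
satisfies $\|\Xi_n'\|_p\le cD_n^\kappa$. Choosing the least $i$ with
$k\in B(2^i\sigma)$ gives
$|Z(k)|\le\Xi_n'\sigma^{1/4}(\sigma+2E_n(k))^{3/4}$. Together with
\eqref{eq:bias} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Write $E_j=E_j(K^\ML)$ and $r_j=r_j(K^\ML)$, so that
$r_j=|\Pi G(C_j^\ML)-\Pi G(C_j(K^\ML))|$. The map $\Pi$ is Lipschitz.
Lemma~\ref{lem:gain} and case (b) of Lemma~\ref{lem:hist} therefore give random
variables $W_j$ with $\|W_j\|_{4p}\le cD_j^\kappa$ such that, for any
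$\theta>0$,
\[
r_j\le W_j\delta^{1/4}(\delta+E_j)^{3/4}
\le\theta E_j+(\theta+\theta^{-3}W_j^4)\delta .
\]
The second step is $a^{1/4}b^{3/4}\le a+b$. For $i\le n$, use
Assumption~\ref{ass:stab}(iii), $\rho\le\lambda^2$ and
$\lambda^{n-j}E_j\le E_n$ to get
\[
\lambda^{n-i}|K_i^\ML-K_i|\le c_0\sum_{j\le i}\lambda^{i-j}\lambda^{n-j}r_j
\le\frac{c_0\theta}{1-\lambda}E_n
+c_0\delta\sum_{j\le n}\lambda^{n-j}(\theta+\theta^{-3}W_j^4).
\]
Take $\theta=(1-\lambda)/(2c_0)$, maximize over $i$, and subtract $E_n/2$ from
both sides. By \eqref{eq:D},
\[
\|E_n\|_p\le c\delta\sum_{j\le n}\lambda^{n-j}D_j^\kappa\le cD_n^\kappa\delta
\qquad\text{for every }p\ge2.
\]
Finally, case (a) of Lemma~\ref{lem:hist} gives
$|\mu_n^\ML(\varphi)-\mu_n(\varphi)|\le\Xi_n(\delta+E_n)+cD_n^\kappa E_n$, and
the Cauchy--Schwarz inequality yields the error bound. The cost is computed as
before.
\end{proof}

\section{Examples}\label{sec:examples}

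The first example shows that the original gain fails over long horizons and
that the projected gain succeeds. The second verifies
Assumption~\ref{ass:stab} for nonlinear dynamics with arbitrary $H$.

\subsection{An Ornstein--Uhlenbeck SDE}

As in \cite[Section 4.1]{HLT}, let $d=m=H=1$ and
\begin{equation}\label{eq:ou}
du=-u\,dt+b\,dW,\qquad u_0=1,\qquad b>0,
\end{equation}
and use the Euler scheme with $N_\ell=2^{\ell+1}$ steps. Then
$\Psi^\ell(x)=A_\ell x+\xi^\ell$, where
\[
A_\ell=(1-N_\ell^{-1})^{N_\ell}\in[\tfrac14,\tfrac12],\qquad
\xi^\ell=b\sum_{j=1}^{N_\ell}(1-N_\ell^{-1})^{N_\ell-j}\Delta W_j^\ell .
\]
The error $\Psi^\ell(x)-\Psi(x)$ is Gaussian, with mean $\cO(|x|/N_\ell)$ and
standard deviation $\cO(1/N_\ell)$. Hence Assumptions~\ref{ass:lip},
\ref{ass:rates} and~\ref{ass:stab}(ii) hold with $\alpha=\gamma=1$, $\beta=2$.
The Gaussian vector $(\xi^\ell,\xi^{\ell-1})$ is nondegenerate, since on the
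last coarse step the coarse integrand is a nonzero constant and the fine
integrand is not constant.

\subsubsection*{The original gain}

Single-level EnKFs can diverge in specially constructed examples \cite{KMT}.
The mechanism here is particular to the multilevel method. A negative
$C_n^\ML$ produces a negative gain, which spreads the particles and makes the
next covariance more negative.

\begin{theorem}[Divergence of MLEnKF]\label{thm:div}
Consider \eqref{eq:ou} with the gain \eqref{eq:gain} and $\varphi(x)=x$. Fix
$L\ge1$ and ensemble sizes with $M_{\ell_*}\ge2$ for some $\ell_*\ge1$. There
is $c_*<\infty$, depending on $b$, $\Gamma$, $L$ and the $M_\ell$, such that
for all data and all $n\ge1$,
\[
\E|\mu_n^\ML(\varphi)-\mu_n(\varphi)|\ge\exp(3^{n-1}-c_*n^2).
\]
\end{theorem}

\begin{proof}
Call the fine particles of one level a cloud, and likewise the coarse ones.
The spread of a cloud is the square root of its sample variance. As a function
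of the vector of positions it is a seminorm, vanishes on constant vectors, and
is at most the largest modulus of an entry. At prediction time $j$, let $s_j$
be the spread of the coarse cloud of level $\ell_*$, and let $t_j$ be the
largest spread of a fine cloud. Then
\begin{equation}\label{eq:neg}
C_j^\ML\le(L+1)t_j^2-s_j^2 .
\end{equation}

Put $\zeta=4^{-n}/(4(L+1))$, $s_*=\max\{1,4e\sqrt\Gamma\}$ and
$R=M_{\ell_*}(s_*+1)$. Let $\mathcal E$ be the event that the noise $\xi$ of
the first coarse particle of level $\ell_*$ at time $1$ lies in $[R,R+1]$,
while every other $\xi$ up to time $n$ and every $\eta$ up to time $n-1$ has
modulus at most $\zeta$. These are $\cO(n)$ constraints on independent
Gaussian vectors of dimension one or two. Their densities are bounded below on
the relevant sets, uniformly in $n$. Therefore
$\mathbb P(\mathcal E)\ge e^{-c_*n^2}$. On $\mathcal E$ we have $t_1\le\zeta$
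and $s_1\ge R/M_{\ell_*}-\zeta\ge s_*$.

We claim that on $\mathcal E$
\begin{equation}\label{eq:claim}
s_j\ge8\zeta\quad\text{and}\quad C_j^\ML\le-s_j^2/2\qquad(1\le j\le n).
\end{equation}
Suppose this holds at all times $i<j$. At those times $K_i^\ML=C_i^\ML/\Gamma$,
so $g_i:=1-K_i^\ML>1$. A particle with solver $\Psi^\ell$ obeys
$v_{i+1}=A_\ell\big(g_iv_i-(g_i-1)(y_i+\eta_i)\big)+\xi^\ell_{i+1}$. The
constant $y_i$ does not affect spreads, so
\begin{equation}\label{eq:spread}
t_{i+1}\le g_i(t_i/2+\zeta),\qquad s_{i+1}\ge g_i(s_i/4-\zeta).
\end{equation}
Let $P_j=g_1\cdots g_{j-1}\ge1$. Dividing \eqref{eq:spread} by $P_{i+1}$ and
iterating gives
\[
t_j\le2\zeta P_j,\qquad
s_j\ge\big(4^{1-j}-\tfrac43\zeta\big)P_j\ge4^{-n}P_j=4(L+1)\zeta P_j .
\]
Thus $s_j\ge8\zeta$ and $(L+1)t_j^2\le s_j^2/4$. With \eqref{eq:neg} this
proves \eqref{eq:claim} at time $j$.

By \eqref{eq:claim} and \eqref{eq:spread},
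$s_{j+1}\ge g_js_j/8\ge s_j^3/(16\Gamma)$ for $j<n$. So
$x_j=s_j/(4\sqrt\Gamma)$ satisfies $x_1\ge e$ and $x_{j+1}\ge x_j^3$. It
follows that $|K_n^\ML|\ge8x_n^2\ge\exp(3^{n-1})$ on $\mathcal E$.

The perturbations of the observation cancel within each pair. Hence
$\mu_n^\ML(\varphi)-\mu_n(\varphi)=X+K_n^\ML\bar\eta$, where
$\bar\eta=M_0^{-1}\sum_i\eta^0_{n,i}\sim N(0,\Gamma/M_0)$ is independent of
$(X,K_n^\ML)$. By the symmetry of $\bar\eta$,
\[
\E|X+K_n^\ML\bar\eta|\ge\E|\bar\eta|\,\E|K_n^\ML|
\ge\E|\bar\eta|\,\mathbb P(\mathcal E)\exp(3^{n-1}).
\]
Enlarging $c_*$ absorbs the factor $\E|\bar\eta|$.
\end{proof}

The event $\mathcal E$ is extremely rare, so the theorem is consistent with
the stable simulations reported in \cite{HLT}.

\subsubsection*{The projected gain}

For linear models, Assumption~\ref{ass:stab}(iii) follows from two classical
identities for the Riccati map, in any dimension and for arbitrary data.

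\begin{proposition}[Stability of linear models]\label{prop:lin}
Let $\Psi(x)=Ax+\xi$, and let Assumptions~\ref{ass:lip} and~\ref{ass:stab}(i)
hold. Suppose that $G(C_n(k))\in\cK$ for all $n$ and all sequences $k$ in
$\cK$. Then all $K_n$ lie in $\cK$, and Assumption~\ref{ass:stab}(iii) holds
with $c_0$ independent of the data.
\end{proposition}

\begin{proof}
The first assertion follows by induction. For $C,C'\ge0$ write $G=G(C)$,
$G'=G(C')$ and $Q(C)=(I-GH)C$, a symmetric matrix. Then, for every
$g\in\R^{d\times m}$,
\begin{align*}
(I-gH)C(I-gH)^T+g\Gamma g^T&=Q(C)+(g-G)(HCH^T+\Gamma)(g-G)^T,\\
Q(C)-Q(C')&=(I-GH)(C-C')(I-G'H)^T .
\end{align*}
The first identity completes a square. The second follows by expanding its
right side and using $Q(C)H^T=G\Gamma$ and $HQ(C')=\Gamma G'^T$.

Let $\widehat C_n(k)=\Cov[\hv_n^\infty(k)]$. It equals the left side of the
first identity at $g=k_n$ and
$C=C_n(k)=A\widehat C_{n-1}(k)A^T+\Cov[\xi]$. So it does not depend on the
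data, and it is bounded because
$|\widehat C_n(k)|\le\rho^2|\widehat C_{n-1}(k)|+c$. Put
$\Delta_n=|\widehat C_n(k)-\widehat C_n(K)|$, so that $\Delta_0=0$. The two
identities, with $C'=C_n(K)$, and $r_n(k)\le\operatorname{diam}\cK$ give
$\Delta_n\le\rho^2\Delta_{n-1}+c\,r_n(k)$. Lemma~\ref{lem:gain} gives
$|k_n-K_n|\le r_n(k)+c\Delta_{n-1}$. Iterating proves (iii).
\end{proof}

For instance, let $H=I$, $\Gamma=\Gamma_0I$ and $\Cov[\xi]\ge\Sigma_0I$ with
$\Sigma_0\ge0$, and let $\Psi^\ell(x)=A_\ell x+\xi^\ell$. The proposition
applies with
\[
\cK=\Big\{g=g^T:\ \frac{\Sigma_0}{\Sigma_0+\Gamma_0}I\le g\le I\Big\}
\qquad\text{whenever}\qquad
\sup_{0\le\ell\le\infty}|A_\ell|<1+\frac{\Sigma_0}{\Gamma_0},
\]
which allows unstable signals. For \eqref{eq:ou} we may take $\cK=[0,1]$, and
projection just replaces a negative gain by zero. By Theorem~\ref{thm:unif}
and Remark~\ref{rem:data}, for all $b,\Gamma>0$ and data drawn from the model,
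this filter has $L^p$ error $\cO(\eps)$ uniformly in time, at cost
$\cO(\eps^{-2})$ per observation.

\subsection{A dissipative nonlinear SDE}

Let $du=a(u)\,dt+b\,dW$ in $\R^d$, with constant $b$ and Gaussian $u_0$.
Suppose that $a$ has Lipschitz constant $c_a$ and that
$\langle a(x)-a(x'),x-x'\rangle\le-\chi|x-x'|^2$ for some $\chi>0$. If
$N_0\ge c_a^2/\chi$, an Euler step multiplies squared distances by at most
$1-\chi/N_\ell$. Thus Assumption~\ref{ass:stab}(i) holds with
$\Lambda=e^{-\chi/2}$, provided that $\rho=\Lambda\max_{g\in\cK}|I-gH|<1$.
Gronwall's inequality bounds the Euler error pathwise by
$c\int_0^1|u(t)-u(\lfloor N_\ell t\rfloor/N_\ell)|\,dt$, whose $L^q$ norm is at
most $c\sqrt q(1+|x|)N_\ell^{-1/2}$. This gives (ii) with $\beta=1$. Condition
(iii) is supplied by the following criterion.

\begin{proposition}[Stability of nonlinear models]
Let Assumptions~\ref{ass:lip} and~\ref{ass:stab}(i) hold, let all $K_n$ lie in
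$\cK$, and let the data be bounded. Put $V=\sup_{n,k}\|v_n^\infty(k)\|_2$,
over sequences $k$ in $\cK$, and $J=\sup_n\|y_n+\eta_n-Hv_n^\infty(K)\|_2$.
Let $c_G$ be a Lipschitz constant of $\Pi G$ on $\{0\le C\le V^2I\}$. If
$\rho_1:=\rho+2c_GV\Lambda J<1$, then Assumption~\ref{ass:stab}(i) and (iii)
hold with $\rho_1$ in place of $\rho$.
\end{proposition}

\begin{proof}
Let $\Delta_n=\|\hv_n^\infty(k)-\hv_n^\infty(K)\|_2$. By \eqref{eq:R1} and the
inequality $|\Cov X-\Cov X'|\le(\|X\|_2+\|X'\|_2)\|X-X'\|_2$,
\[
\Delta_n\le\rho\Delta_{n-1}+J|k_n-K_n|,\qquad
|k_n-K_n|\le r_n(k)+2c_GV\Lambda\Delta_{n-1}.
\]
Hence $\Delta_n\le\rho_1\Delta_{n-1}+Jr_n(k)$ with $\Delta_0=0$. Iterate and
substitute into the second inequality.
\end{proof}

The criterion is met whenever the dissipation is strong enough. Suppose that
$\|u_0\|_2$, $\|\Psi(0)\|_2$ and all $|y_n|$ are at most $b_0$, and let $\cK$
be the ball of radius $4b_0^2|H||\Gamma^{-1}|$ about zero. If $\Lambda$ is
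small in terms of $b_0$, $H$ and $\Gamma$, induction on
$\|v_n^\infty\|_2\le b_0+\Lambda\|\hv^\infty_{n-1}\|_2$ gives $V\le2b_0$, and
hence $K_n\in\cK$. Then $J$ and $c_G$ are bounded independently of $\Lambda$,
so $\rho_1=\cO(\Lambda)$.

\section{Conclusion}\label{sec:conclusion}

Over a fixed number of observations, sharing one gain among all levels has no
asymptotic price: MLEnKF satisfies the error and cost bounds of MLMC with
independent samples. Over an infinite horizon the original gain does not admit
such moment bounds, while a projected gain does under
Assumption~\ref{ass:stab}.

Several questions remain. The covering arguments use that the gain is finite
dimensional, so the Hilbert space setting of \cite{CHLNT} is not covered. The
time-uniform theorem requires pathwise contraction, which excludes typical
multiplicative noise, and for nonlinear models its stability condition has
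been verified only for bounded data. Finally, Theorem~\ref{thm:div} concerns
moments, and it leaves open whether the original filter is accurate in
probability uniformly in time.

\end{document}
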